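\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{float,fullpage,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\def\bsd{\ensuremath{{\sf BSD}}\xspace}
\def\odt{\ensuremath{{\sf ODT}}\xspace}
\def\opt{\ensuremath{{\sf OPT}}\xspace}
\def\score{\mathsf{Score}}
\def\val{\mathsf{val}}
\def\cnt{\mathsf{cnt}}
\def\E{\mathbb{E}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}

\title{The Approximability of Bayesian Sequential Design\\ with Arbitrary Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian sequential design (\bsd) models the purchase of information before a decision. A hidden hypothesis is drawn from a known prior. A policy pays for noisy queries, then takes a decision and suffers a loss that depends on the decision and the hypothesis. The objective is the expected query cost plus loss. Logarithmic approximations are known for optimal decision tree, the special case in which there is no noise and the hypothesis itself must be named. We allow arbitrary noise and an arbitrary loss table. Let $N$ bound the dimensions of the instance and the ratio of the largest loss to the smallest cost. For every fixed $\epsilon>0$ we give a polynomial-time $O(N^\epsilon)$-approximation. We also show that, under the randomized Exponential Time Hypothesis, no polynomial-time policy has ratio $N^{o(1)}$.
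\end{abstract}

\section{Introduction}
Information is usually gathered in order to act on it, and acting well seldom requires the whole truth. A physician orders unreliable tests until some treatment is safe for every plausible diagnosis. An experimenter runs trials on correlated alternatives and adopts one that is close to the best. A robot probes an object until some motion will succeed for all its likely positions~\cite{JCK14}. In all three cases the observations are noisy, and several final actions may be acceptable.

Bayesian sequential design (\bsd) is the classical model of such tasks~\cite{ABG49,Wal50,Che59}. It is also studied as the problem of optimizing the value of information~\cite{KG09,CJK15}. Its best understood special case is optimal decision tree (\odt), for which Zhuo and Nagarajan~\cite{ZN25} gave a short proof of a logarithmic ratio. Much work has sought similar guarantees with noise, or with several acceptable decisions. To our knowledge it was open whether a logarithmic ratio survives when both are present, and no ratio sublinear in the number of queries was known. We show that every fixed power of the instance size is achievable in polynomial time and that, under a standard assumption, no subpolynomial ratio is.

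\subsection{Problem Definition}
An instance of \bsd has finite sets $H$ of {\em hypotheses}, $E$ of {\em queries}, $R$ of {\em responses} and $D$ of {\em decisions}. Let $m=|H|$. The hidden hypothesis $h^*$ is drawn from a prior $\pi^0$. Query $e$ costs $c(e)>0$ and returns a response drawn from a known distribution $P_{e,h^*}$ on $R$. A query may be repeated, and all responses are independent given $h^*$. A policy makes queries adaptively, stops with a decision $d$, and suffers a known loss $\ell(d,h^*)\ge0$. Its {\em risk} is its expected total cost plus its expected loss. We wish to minimize the risk.

The {\em state} of a policy is the current posterior $\pi$. Let $\opt(\pi)$ be the infimum of the risk when the prior is $\pi$, and let $\opt=\opt(\pi^0)$. The risk of stopping at once is
$$\rho(\pi)=\min_{d\in D}\sum_{g\in H}\pi_g\,\ell(d,g).$$

\paragraph{Size and running time.} All data are rational, and we scale costs and losses so that the smallest cost is $1$. Let $L$ be the largest loss, and set
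$$N=\max\{m,\ |E|\cdot|R|,\ |D|,\ L\}.$$
We count $L$ in the size because a good policy may need $\Omega(L)$ queries, even for two hypotheses. There is no restriction on how small the probabilities, or their differences, may be. A policy is {\em polynomial-time} if a randomized algorithm computes each action in time polynomial in $N$, the input length and the number of queries made so far.

\begin{table}[t]
\centering\small
\renewcommand\arraystretch{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
 & Noise & Final decision & Ratio\\
\hline
\cite{GNR17,NKN20,Szy26} & $\times$ & name $h^*$ & $O(\log m)$\\
\cite{ZN25} & $\times$ & name $h^*$ & $8(1+\ln m)$\\
\cite{JCK14,CJK15,NKN20} & $\times$ & any acceptable one & grows with the overlap\\
\cite{GJL21} & $\checkmark$ & name $h^*$, error $\delta$ & $O(s^{-1}\log(m/\delta)\log m)$\\
\cite{JNNR24} & persistent & name $h^*$, no error & $O(\nu+\log m)$\\
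\hline
{\bf This paper} & $\checkmark$ & arbitrary loss & $O(N^\epsilon)$; $N^{o(1)}$ is hard\\
\hline
\end{tabular}
\caption{Known guarantees. The parameters $s$ and $\nu$ are explained in Section~\ref{sec:related}. The earlier papers constrain the error instead of charging for it.}
\label{tab}
\end{table}

\subsection{Related Work}\label{sec:related}
Table~\ref{tab} lists the closest results. For \odt with general costs and priors, ratio $O(\log m)$ was obtained in~\cite{GNR17} and by a greedy policy in~\cite{NKN20}. Simpler proofs with small constants appear in~\cite{ZN25,Szy26}. Decision region determination~\cite{JCK14,CJK15,NKN20} allows a hypothesis to have several acceptable decisions, and its ratios depend on how the regions overlap. Noise can be brought into this model by treating each joint vector of responses as a hypothesis~\cite{GKR10,CJK15}, but there are exponentially many such vectors.

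Other papers treat noise directly. The ratio of~\cite{GJL21} depends on $s$, the least nonzero divergence between two hypotheses on a query. The ratio of~\cite{JNNR24} depends on $\nu$, which bounds the number of noisy entries per query or per hypothesis. A bicriteria bound that depends on the noise level is given in~\cite{CHK17}. In statistics, policies are known that become optimal on a fixed instance as the error probability tends to zero~\cite{Che59,NJ13}, also with several correct answers~\cite{DK19}. These limits do not bound the worst-case ratio.

Exact optimization of the value of information is intractable in simple graphical models~\cite{KG09}. For a fixed sequence of queries, \cite{MT23} gives a constant-competitive stopping rule. Applying it while spending equally on all queries gives a ratio linear in $|E|$. This is the best previous bound that we know for general \bsd.

\subsection{Main Results and Techniques}

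\begin{theorem}\label{thm:alg}
For every fixed $\epsilon>0$, there is a polynomial-time policy for \bsd with risk $O(N^\epsilon)\cdot\opt$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Assume the randomized Exponential Time Hypothesis. For every $a$ there is $\epsilon>0$ such that no policy whose running time is a polynomial of degree $a$ has ratio $O(N^\epsilon)$. In particular, no polynomial-time policy has ratio $N^{o(1)}$. This holds even for a uniform prior, unit costs and losses in $\{0,L\}$.
\end{theorem}

The degree in Theorem~\ref{thm:alg} grows very quickly with $1/\epsilon$, and we do not determine the best rate. We also make no claim for queries that cannot be repeated.

Our starting point is the {\em stem} of~\cite{ZN25}: the path in the optimal tree that always takes the response shared by most remaining hypotheses, cut off at a given cost. Either the true responses tend to leave the stem, which makes one of its queries informative, or the optimal policy behaves as it does on the stem. We use a random stem, whose responses are drawn independently from the current predictive distributions. (A similar comparison with a reference model is used in~\cite{FKQR21}.) When no query is informative for its cost, this stem must itself collect evidence that justifies a decision. As in~\cite{INZ16,ACN22,ZN25}, we then sum over budgets using non-completion probabilities.

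The new difficulty is that the decision at the end of the stem is a matter of luck. Suppose that a query refutes one random false hypothesis, and that each decision is wrong for just one hypothesis. One query then justifies some decision, while justifying a decision fixed in advance takes about $m$ queries. So we cannot aim at a decision and average over the queries of the stem. We replace the averaging step of~\cite{ZN25} by two results.
\begin{itemize}
\item The luck in the stem lies in a {\em constant} number of its observations. The rest can be replaced by a batch of queries found by linear programming (Lemma~\ref{lem:compress}).
\item If any adaptive procedure is likely to observe one of a given list of constant-size sets, then we can efficiently find a procedure that does so (Lemma~\ref{lem:search}).
\end{itemize}
Their proofs adapt three tools from combinatorics: the disjointness bound of Erd\H{o}s and Tetali~\cite{ET90}, the induction behind Kim--Vu concentration~\cite{KV00}, and the closure operations of Razborov~\cite{Raz85} and Rossman~\cite{Ros14}. Theorem~\ref{thm:hard} uses Lin's gap reduction for bicliques~\cite{Lin18}.

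\section{\bsd Approximation Algorithm}
This section proves Theorem~\ref{thm:alg}. Let $k=\lceil 12/\epsilon\rceil$. A {\em constant} is a number that depends only on $k$. After increasing $N$ by a constant factor, we may assume that $N=K^k$ for an integer $K$, and that $K$ exceeds each of the finitely many quantities of the form $\mathrm{constant}\cdot(\ln N)^{\mathrm{constant}}$ that arise below. Let $r$ be the constant of Lemma~\ref{lem:compress}, and let $\gamma=2^{-r-4}$.

At a state $\pi$ we ignore hypotheses of probability zero and use the following notation.
\begin{itemize}
\item $Q_e=\sum_g\pi_gP_{e,g}$ is the predictive distribution of query $e$.
\item A {\em sample} is a pair $s=(e,y)$ with $Q_e(y)>0$. Its likelihood ratio is $\Lambda_g(s)=P_{e,g}(y)/Q_e(y)$. For a multiset $W$ of samples, $\Lambda_g(W)=\prod_{s\in W}\Lambda_g(s)$.
\item The distance of $g$ from the prediction, and the score of the state, are
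$$\Delta_g(e)=\sum_{y:Q_e(y)>0}\frac{(P_{e,g}(y)-Q_e(y))^2}{P_{e,g}(y)+Q_e(y)},\qquad \score(\pi)=\max_{e\in E}\frac{\sum_g\pi_g\Delta_g(e)}{c(e)}.$$
We regard $c$ and $\Delta_g$ as vectors indexed by $E$.
\end{itemize}
Let $v_g(s)=1-\sqrt{\Lambda_g(s)}$. For $y\sim Q_e$ we have $\E[\Lambda_g]=1$. Since $(\sqrt P+\sqrt Q)^2/(P+Q)$ lies in $[1,2]$,
\begin{equation}\label{eq:v}
\Delta_g(e)/2\ \le\ \E[v_g^2]\ =\ 2\,\E[v_g]\ \le\ \Delta_g(e).
\end{equation}

\begin{definition}[Certificate]
Given a state $\pi$ and a budget $b$, the value of a multiset $W$ of samples is
$$\val(W)=\min_{d\in D}\ \ \min_{x\ge0:\ c\cdot x\le K^8b}\ \ \sum_g\pi_g\,\ell(d,g)\,\Lambda_g(W)\,(1-x\cdot\Delta_g)^+.$$
A certificate is a multiset of at most $r$ samples, all from queries of cost at most $b$, whose value is at most $17b$.
\end{definition}
Informally, the value is the loss that remains after seeing $W$ and then making $x_e$ further copies of each query $e$. The inner minimum is a linear program, so all certificates can be listed in polynomial time.

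The policy is Algorithm~\ref{alg}. The procedure {\sc Search} is constructed in Lemma~\ref{lem:search}. Throughout an attempt, $Q$, $\Lambda$ and $\Delta$ refer to the state at which the attempt began.

\begin{algorithm}[H]
\caption{Policy for Bayesian sequential design}\label{alg}
\begin{algorithmic}[1]
\State $\pi\gets\pi^0$. If $\rho(\pi)\le1$, stop with the best decision.
\For{round $j=0,1,2,\dots$}
\State $b\gets b_j:=(1+\gamma/2)^j$
\While{$\score(\pi)>1/(K^{10}b)$}
\State Make a query that attains the score, and update $\pi$.
\EndWhile
\State Run {\sc Attempt}$(\pi,b)$, and update $\pi$ with all its responses.
\State If $\rho(\pi)\le Kb$, stop with the best decision.
\EndFor
\Statex
\Procedure{Attempt}{$\pi,b$}
\State Run {\sc Search} to observe a certificate $W$. Return if it fails.
\State Let $(d_W,x)$ attain $\val(W)$, and let $\lambda=24\lceil\ln N\rceil$.
\State Round each $\lambda x_e$ independently to an adjacent integer $\hat x_e$, preserving its mean.
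\State If $c\cdot\hat x\le4\lambda K^8b$, make each query $e$ exactly $\hat x_e$ times.
\EndProcedure
\end{algorithmic}
\end{algorithm}

If $\rho(\pi^0)\le1$ then stopping is optimal, since every query costs at least $1$. So assume $\rho(\pi^0)>1$, which gives $\opt\ge1$. Since $\rho\le N$ always, every round has $b\le N$, and the number of rounds is at most some $J=O(\ln N)$. Let $\pi^{(j)}$ be the state at which the attempt of round $j$ begins. Define
$$a_j=\Pr[\text{round $j$ starts}],\qquad o_j=\Pr[\text{round $j$ starts and }\opt(\pi^{(j)})>b_j/20].$$
Most of the work goes into the following lower bound on the progress of a round.

\begin{lemma}\label{lem:main}
An attempt takes polynomial time and costs at most $K^9b$. If
\begin{equation}\label{eq:good}
\score(\pi)\le1/(K^{10}b)\quad\text{and}\quad\opt(\pi)\le b/20,
\end{equation}
then with probability at least $\gamma$ it ends in a state with $\rho\le Kb$. Consequently $a_j-a_{j+1}\ge\gamma(a_j-o_j)$.
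\end{lemma}

We prove it through several intermediate results. Fix $\pi$ and $1\le b\le N$. A {\em run} is any adaptive, possibly randomized, querying procedure of bounded cost. We write $s_t=(e_t,y_t)$ for its sample at time $t=1,2,\dots$, and $\omega$ for the multiset of its samples. The {\em past} at time $t$ includes $e_t$ but not $y_t$. Under $\Pr_Q$, each response is drawn afresh from $Q_{e_t}$. Under $\Pr_g$ it is drawn from $P_{e_t,g}$, and $\Pr_\pi=\sum_g\pi_g\Pr_g$. An event $\cE$ determined by the run satisfies $\Pr_g[\cE]=\E_Q[\Lambda_g(\omega)\one_\cE]$.

\begin{lemma}\label{lem:transfer}
If $\cE$ is determined by a run of cost at most $B$, then $\Pr_\pi[\cE]\ge\frac14\Pr_Q[\cE]-B\cdot\score(\pi)$.
\end{lemma}
\begin{proof}
Fix $g$, and let $f(z)=((1-z)^+)^2$. Consider one query $e$ with $y\sim Q_e$. For $0\le z\le1$, \eqref{eq:v} gives
$$\E f(z\sqrt{\Lambda_g})\le\E(1-z\sqrt{\Lambda_g})^2=(1-z)^2+2z\,\E[v_g]\le f(z)+\Delta_g(e).$$
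For $z>1$ we have $\E f(z\sqrt{\Lambda_g})\le\E[v_g^2]\le\Delta_g(e)$. Summing along the run gives $\E_Qf(\sqrt{\Lambda_g(\omega)})\le\E_Q\sum_t\Delta_g(e_t)$. Hence $\Pr_Q[\Lambda_g(\omega)\le\frac14]\le4\,\E_Q\sum_t\Delta_g(e_t)$, and so
$$\textstyle\Pr_g[\cE]\ge\frac14\Pr_Q[\cE]-\E_Q\sum_t\Delta_g(e_t).$$
Averaging over $g\sim\pi$ proves the lemma.
\end{proof}

\paragraph{Compressing a run.} Fix a run of cost at most $b$, and let $F_d(\omega)=\sum_g\pi_g\ell(d,g)\Lambda_g(\omega)$. We will show that a few of its samples have value not much larger than $F_d(\omega)$.

\begin{definition}[Touching, quiet, heavy]
A sample $s$ touches $g$ if $|v_g(s)|>1/K$. Hypothesis $g$ is quiet through time $t$ if $\sum_{t'\le t}\Delta_g(e_{t'})\le K^{-5}$. It is quiet if this holds at the end of the run. Let
$$X_{g,t}=\max\{1,\Lambda_g(s_t)\}\cdot\one[\text{$s_t$ touches $g$, and $g$ is quiet through $t$}].$$
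For a nonzero weight vector $w\ge0$ on $H$, with total weight $|w|$, and a set $U$ of times, let
$$\Psi_w(U)=\sum_gw_g\sum_{\emptyset\ne U'\subseteq U}\ \prod_{t\in U'}X_{g,t}.$$
The set $U$ is $w$-heavy if $\Psi_w(U)\ge|w|/K$.
\end{definition}

\begin{lemma}\label{lem:disjoint}
For any fixed $w$ and any constant integer $p\ge1$, the $Q$-probability that there are $p$ disjoint $w$-heavy sets is at most $K^{-p}$.
\end{lemma}
\begin{proof}
A sample that touches $g$ has $\max\{1,\Lambda_g\}\le(1+|v_g|)^2\le4K^2v_g^2$. So by \eqref{eq:v}, we always have $\sum_t\E_Q[X_{g,t}\mid\text{past}]\le\delta:=4K^{-3}$. Summing out the last time repeatedly, any hypotheses $g_1,\dots,g_n$ satisfy
\begin{equation}\label{eq:moment}
\E_Q\sum_{t_1<\dots<t_n}\ \prod_{i=1}^nX_{g_i,t_i}\le\delta^n.
\end{equation}
Let
$$Y=\sum_{g_1,\dots,g_p}\ \sum_{U_1,\dots,U_p}\ \prod_{i=1}^p\Big(w_{g_i}\prod_{t\in U_i}X_{g_i,t}\Big),$$
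where the $U_i$ range over disjoint nonempty sets. If $p$ disjoint heavy sets exist, then $Y\ge(|w|/K)^p$. Sets $U_1,\dots,U_p$ of total size $n$ are specified by $n$ increasing times and one of at most $p^n$ labelings. So \eqref{eq:moment} gives $\E_QY\le|w|^p\sum_{n\ge p}(p\delta)^n\le2(p\delta|w|)^p$. By Markov's inequality the probability is at most $2(4p/K^2)^p\le K^{-p}$.
\end{proof}

\begin{lemma}\label{lem:typical}
Let $q=2k$. With $Q$-probability at least $1-3/N$, all of the following hold.
\begin{enumerate}
\item[(i)] $\Lambda_g(s_t)\le N^3$ for all $g$ and $t$.
\item[(ii)] Every quiet hypothesis is touched at fewer than $q$ times.
\item[(iii)] For every quiet $g$, the product of $\Lambda_g(s_t)$ over the samples that do not touch $g$ is at least $\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that each part fails with probability at most $1/N$. For (i), there are at most $N$ hypotheses and $b\le N$ samples, and each ratio has mean $1$. For (ii), apply Lemma~\ref{lem:disjoint} with $p=q$ and with $w$ the unit vector at $g$. Each touch of a quiet $g$ is a heavy singleton, and $K^{-q}=N^{-2}$.

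For (iii), fix $g$ and let $\bar v=v_g\one[|v_g|\le1/K]$. By \eqref{eq:v}, $\E\bar v\le\E v_g+K\E v_g^2\le(K+\frac12)\Delta_g(e)$. Taylor's theorem gives $(1-\bar v)^{-K}\le1+K\bar v+2K^2\bar v^2$. Hence $\E(1-\bar v)^{-K}\le1+4K^2\Delta_g(e)$. The product of $(1-\bar v(s_t))^{-K}$ over the times through which $g$ is quiet therefore has mean at most $\exp(4K^{-3})\le2$. If (iii) fails for $g$, this product exceeds $2^{K/2}$. So (iii) fails with probability at most $N2^{1-K/2}\le1/N$.
\end{proof}

\begin{lemma}\label{lem:compress}
There is a constant $r$ such that every run of cost at most $b$ has the following property with $Q$-probability at least $0.9$. For each $d\in D$ there is a multiset $W\subseteq\omega$ with $|W|\le r$ and $\val(W)\le16F_d(\omega)+1$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem:typical}, and fix $d$. We build a set $S$ of times and a vector $x$, starting from $S=\emptyset$ and $x=0$. This construction is used only in the analysis. The {\em level} of $g$ is the number of $t\in S$ for which $s_t$ touches $g$. The {\em weight} of $g$ is
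$$w_g=\pi_g\,\ell(d,g)\prod_{t\in S:\ s_t\text{ touches }g}\Lambda_g(s_t).$$
Initially all hypotheses are {\em open}. For $i=0,\dots,q-1$, stage $i$ repeats the following iteration.
\begin{enumerate}
\item Let $Z$ be the set of open hypotheses of level $i$. Suppose that $w(Z)>N^{-3q-1}$, and that for some $z\ge0$ with $c\cdot z\le b$ the set $\{g\in Z:z\cdot\Delta_g>K^{-5}\}$ has weight more than $w(Z)/K$. Then close this set as {\em covered}, delete it from $Z$, and add $K^5z$ to $x$. Do this as long as possible, choosing $z$ by a fixed rule.
\item If $w(Z)\le N^{-3q-1}$, close $Z$ as {\em negligible} and end the stage.
\item Let $w'$ be the current weight vector restricted to $Z$. Choose a maximal family of disjoint $w'$-heavy sets, each of size at most $q$ and disjoint from $S$. Add their union to $S$.
\item Let $Z'$ consist of the members of $Z$ whose level is still $i$. If $w'(Z')\ge|w'|/\sqrt K$, close $Z'$ as {\em stable} and end the stage.
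\end{enumerate}

{\em The number of iterations.} During stage $i$ no open hypothesis has level below $i$, so no open hypothesis enters level $i$. By (i), the open hypotheses of level $i$ start with total weight at most $N^{3q+1}$. An iteration that does not end the stage divides this total by at least $\sqrt K$. So each stage has at most $2k(6q+2)+1$ iterations, and the total number is constant. One execution of Step 1 makes at most $K(6q+2)\ln N+1\le K^2$ deletions, and so adds at most $K^7b$ to $c\cdot x$.

{\em The size of $S$.} Define constants by $r_1=0$, $p_j=k(2r_j+2j+2)$ and $r_{j+1}=r_j+qp_j$. The vector $w'$ of the $j$th iteration overall is determined by $d$ and by the samples added in each earlier iteration. If there are at most $r_j$ such samples, they can be recorded as a string of at most $r_j+j$ samples and separators. Thus $w'$ belongs to a list of at most $N(N+2)^{r_j+j}\le N^{2r_j+2j+1}$ vectors, which does not depend on the outcome of the run. By Lemma~\ref{lem:disjoint}, with probability at least $1-1/N$ no vector on this list has $p_j$ disjoint heavy sets.

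Assume this for every $j$. Our assumptions do not depend on $d$, and together they fail with probability $O(1/N)\le0.1$. By induction, $|S|\le r_{j+1}$ after iteration $j$. So the final size of $S$ is at most a constant $r$.

{\em The value.} Let $W$ consist of the samples at the times in the final $S$. Add to $x$ the vector of query counts of the run, multiplied by $K^5$. Then $c\cdot x\le K^8b$, and $x\cdot\Delta_g\ge1$ whenever $g$ is covered or not quiet. A hypothesis that is still open has level at least $q$, so by (ii) it is not quiet. The samples in $W$ that do not touch $g$ contribute a factor of at most $(1+1/K)^{2r}\le2$ to $\Lambda_g(W)$. Hence $\val(W)$ is at most twice the final weight of the quiet hypotheses that are negligible or stable.

By (i) and (ii), the weight of a quiet hypothesis grows by a factor of at most $N^{3q}$ after it is closed. So the negligible ones contribute at most $2q/N\le1$ to this bound.

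Now consider a stable set $Z'$. Let $w'$ and $p=p_j$ belong to the iteration that closed it, and let $S'$ be the set $S$ at the end of that iteration. We have three facts.
\begin{enumerate}
\item[(a)] Every set $U$ of at most $q$ times outside $S'$ has $\Psi_{w'}(U)<|w'|/K$. This is the maximality in Step 3.
\item[(b)] $\sum_{t\notin S'}\Psi_{w'}(\{t\})\le2p|w'|/K$. Otherwise, by (a), we could form $p$ disjoint groups of these terms, each with sum at least $|w'|/K$. The groups would be heavy sets.
\item[(c)] The hypotheses that are not quiet have $w'$-weight at most $|w'|/K$. Otherwise Step 1 could have continued, with $z$ equal to the query counts of the run.
\end{enumerate}
By (b) and (c), the members of $Z'$ that are not quiet, or are touched outside $S'$, have $w'$-weight at most $(2p+1)|w'|/K\le w'(Z')/2$. Every other $g\in Z'$ has $\pi_g\ell(d,g)\Lambda_g(\omega)\ge w'_g/2$, by (iii). Therefore
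\begin{equation}\label{eq:stable}
w'(Z')\le4\sum_{g\in Z'}\pi_g\ell(d,g)\Lambda_g(\omega).
\end{equation}
For a quiet $g\in Z'$, let $U_g$ be the set of times in the final $S\setminus S'$ at which $g$ is touched. Then $|U_g|<q$, and the final weight of $g$ is at most $w'_g\prod_{t\in U_g}X_{g,t}$. Group these hypotheses by $U_g$, and apply (a) to each of the at most $2^r$ nonempty possibilities. Their total final weight is at most $w'(Z')+2^r|w'|/K\le2w'(Z')$. The stable sets are disjoint, so \eqref{eq:stable} gives $\val(W)\le16F_d(\omega)+1$.
\end{proof}

\paragraph{The stem of a near-optimal policy.} Assume \eqref{eq:good}. Let $\sigma$ be a deterministic policy with risk at most $b/16$ for the prior $\pi$. Follow $\sigma$, but {\em cut} it just before any query that would take its cost above $b$. The {\em stem} is this run, with its responses drawn from $Q$.

\begin{lemma}\label{lem:stem}
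Under \eqref{eq:good}, the stem contains a certificate with probability at least $\frac12$.
\end{lemma}
\begin{proof}
By Markov's inequality, $\Pr_\pi[\text{cut}]\le1/16$. Lemma~\ref{lem:transfer} gives $\Pr_Q[\text{cut}]\le4(1/16+K^{-10})\le0.3$. If the run is not cut, let $d$ be the decision of $\sigma$. The expected loss of $\sigma$ on this event equals $\E_Q[F_d(\omega)\one_{\text{not cut}}]$, and it is at most $b/16$. So $\Pr_Q[\text{not cut and }F_d(\omega)>b]\le1/16$. By Lemma~\ref{lem:compress}, with probability at least $1-0.3-1/16-0.1>\frac12$ the stem contains a multiset of at most $r$ samples with value at most $16b+1\le17b$.
\end{proof}

\paragraph{Searching for a certificate.} The algorithm does not know $\sigma$, but it does know the list of certificates. We first give a condition under which no run is likely to observe a member of a given family.

\begin{definition}[Pattern and count]
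Fix positive numbers $n_e$ for $e\in E$, and a family $\cM$ of multisets of $u\ge1$ samples. A pattern $(A;e_1,\dots,e_j)$ consists of a multiset $A$ of samples and $j\ge1$ queries. Its length is $|A|+j$. The count of a pattern of length $u$ is
$$\cnt_\cM(A;e_1,\dots,e_j)=\sum_{y_1,\dots,y_j}\one\big[A+\{(e_1,y_1),\dots,(e_j,y_j)\}\in\cM\big]\prod_{i=1}^jn_{e_i}Q_{e_i}(y_i).$$
\end{definition}
The next lemma holds for arbitrary distributions $Q_e$, provided there are at most $N$ query--response pairs and $N\ge3$.

\begin{lemma}\label{lem:sparse}
Suppose that all counts are at most $1$, and that a run always satisfies $\sum_t1/n_{e_t}\le\beta\le1$. Let $C=(u+2)\ln N$. Then the run contains a member of $\cM$ with $Q$-probability at most $\beta C^{u-1}+8u^2/N^2$.
\end{lemma}
\begin{proof}
For $0\le i<u$ and a pattern $(A;\vec e\,)$ of length $u-i$, define
$$Y_t(A;\vec e\,)=\sum_{t_1<\dots<t_i\le t}\cnt_\cM(A+\{s_{t_1},\dots,s_{t_i}\};\vec e\,).$$
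This is nondecreasing in $t$. Say that {\em bound $i$ holds at time $t$} if $Y_t\le C^i$ for all patterns of length $u-i$. Bound $0$ always holds.

For $i\ge1$, the increment of $Y_t(A;\vec e\,)$ at time $t$ is $Y_{t-1}(A+\{s_t\};\vec e\,)$. Its conditional mean is $Y_{t-1}(A;e_t,\vec e\,)/n_{e_t}$. Both of these patterns have length $u-i+1$. Let $\xi_t$ be the increment divided by $C^{i-1}$ if bound $i-1$ holds at time $t-1$, and let $\xi_t=0$ otherwise. Then $\xi_t\in[0,1]$, and the conditional means of the $\xi_t$ always sum to at most $1$. Since $\exp(\xi)\le1+2\xi$ on $[0,1]$, we get $\E_Q\exp(\sum_t\xi_t)\le\exp(2)$. So $\Pr_Q[\sum_t\xi_t>C]\le8N^{-u-2}$.

If some bound ever fails, consider the least $i$ for which this happens. Some pattern of length $u-i$ then has $\sum_t\xi_t>C$. There are at most $u^2N^u$ patterns, so this has probability at most $8u^2/N^2$.

Finally, the conditional probability that $s_t$ completes a member of $\cM$ is at most $Y_{t-1}(\emptyset;e_t)/n_{e_t}$. Over the times $t$ for which bound $u-1$ holds at $t-1$, these terms sum to at most $\beta C^{u-1}$.
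\end{proof}

\begin{lemma}\label{lem:search}
There is a polynomial-time run {\sc Search}, of cost at most $2rKb$, that either fails or returns a certificate, and has the following properties.
\begin{enumerate}
\item[(i)] Under \eqref{eq:good}, it returns a certificate with $Q$-probability at least $2^{-r}$.
\item[(ii)] There are numbers $\nu(W)\ge0$, of sum at most $1$, such that $\Pr_g[\text{it returns }W]\le\nu(W)\Lambda_g(W)$ for all $g$ and $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use only the queries of cost at most $b$, and let $n_e=\lceil Kb/c(e)\rceil$. We first compute a family $\cW$ of multisets, starting from the certificates. Let $\cM_u$ denote the current inclusion-minimal members of $\cW$ of size $u$.

Suppose that for some $1\le u\le r$ a pattern has count at least $1$ with respect to $\cM_u$. For this $u$, choose such a pattern $(A;e_1,\dots,e_j)$ with $j$ smallest. Add $A$ to $\cW$, and record $(e_1,\dots,e_j)$ and the family $\cM_u$ just used as the {\em move} of $A$. The multiset $A$ is new, since it is properly contained in a minimal member. We repeat until no such pattern exists, which takes at most $(N+1)^r$ steps.

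If $\emptyset\notin\cW$ at the end, {\sc Search} fails. This cannot happen under \eqref{eq:good}. Indeed, by Lemma~\ref{lem:stem} the stem would contain a member of one of $\cM_1,\dots,\cM_r$ with probability at least $\frac12$. But Lemma~\ref{lem:sparse}, with $\beta=1/K$, bounds this probability by $r((r+2)\ln N)^{r-1}/K+8r^3/N^2<\frac12$.

Otherwise {\sc Search} starts from $A=\emptyset$. While $A$ is not a certificate, it executes the move $(e_1,\dots,e_j,\cM)$ of $A$ as follows. Let $\mu=\cnt_\cM(A;e_1,\dots,e_j)\ge1$. For each $i$, make a fresh batch of $n_{e_i}$ copies of $e_i$. A {\em candidate} is a choice of one position in each batch whose samples extend $A$ to a member of $\cM$. Keep each candidate independently with probability $1/\mu$. Fail if none is kept; otherwise add the samples of the first kept candidate to $A$. The new $A$ is again in $\cW$. Since $|A|\le r$ throughout, there are at most $r$ batches in all, each of cost at most $2Kb$.

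For (i), let $Y$ be the number of kept candidates in one move, so that $\E_QY=1$. Condition on the samples of one candidate and on its being kept. For a nonempty $I\subseteq\{1,\dots,j\}$, consider the kept candidates whose positions differ from it exactly in the batches $I$. Their expected number is at most $1/\mu$ times the count of a pattern with $|I|$ queries. This count is $\mu$ if $|I|=j$. Otherwise it is less than $1$, by the choice of $j$. Hence $\E_QY^2\le2^j$, and $\Pr_Q[Y>0]\ge2^{-j}$. The move increases $|A|$ by $j$, so (i) follows by induction on $r-|A|$.

For (ii), a union bound over positions shows that under $g$ a move adds given samples $(e_1,y_1),\dots,(e_j,y_j)$ with probability at most
$$\frac1\mu\prod_in_{e_i}P_{e_i,g}(y_i)=\Big(\frac1\mu\prod_in_{e_i}Q_{e_i}(y_i)\Big)\prod_i\Lambda_g(e_i,y_i).$$
The factors in parentheses do not depend on $g$, and they sum to $1$ over the extensions of $A$ in $\cM$. They therefore define a Markov chain from $\emptyset$ to the certificates. Take $\nu$ to be the distribution of its endpoint.
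\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
An attempt costs at most $2rKb+4\lambda K^8b\le K^9b$. It performs polynomially many rational operations and solves polynomially many linear programs.

Assume \eqref{eq:good}. Suppose that {\sc Search} returns $W$, and let $\omega'$ be the samples of the final batch. Say that the attempt {\em succeeds} if this batch is made, and $\Lambda_g(\omega')\le1/N$ for every $g$ with $x\cdot\Delta_g\ge\frac12$. If the batch were always made, then by \eqref{eq:v} every such $g$ would have
$$\E_Q\sqrt{\Lambda_g(\omega')}\le\prod_e\E\big[(1-\Delta_g(e)/4)^{\hat x_e}\big]\le\exp(-\lambda\,x\cdot\Delta_g/4)\le N^{-3}.$$
So the test on $\Lambda_g$ fails for some $g$ with probability at most $N^{-3/2}\le\frac14$. The batch is too costly with probability at most $\frac14$. With Lemma~\ref{lem:search}(i), this gives $\Pr_Q[\text{success}]\ge2^{-r-1}$. By Lemma~\ref{lem:transfer},
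\begin{equation}\label{eq:succ}
\textstyle\Pr_\pi[\text{success}]\ge2^{-r-3}-1/K.
\end{equation}

Next, $\Pr_g[\text{success}\mid W]\le1/N$ when $x\cdot\Delta_g\ge\frac12$. Hence for every $g$ this probability is at most $2(1-x\cdot\Delta_g)^++1/N$. Let $\pi'$ be the state after the attempt. Both success and $d_W$ are determined by what the policy has seen. So Lemma~\ref{lem:search}(ii) gives
$$\E_\pi[\rho(\pi')\one_{\text{success}}]\le\E_\pi[\ell(d_W,h^*)\one_{\text{success}}]\le2\sum_W\nu(W)\val(W)+\frac LN\le35b.$$
By \eqref{eq:succ} and Markov's inequality, $\Pr_\pi[\rho(\pi')\le Kb]\ge2^{-r-3}-36/K\ge\gamma$. The last claim follows because every attempt starts with $\score(\pi)\le1/(K^{10}b)$.
\end{proof}

It remains to bound the expense of a round from above. Entropy takes the place of the harmonic sum used in~\cite{ZN25}.

\begin{lemma}\label{lem:upper}
The risk of Algorithm~\ref{alg} is at most $K^{11}\sum_jb_ja_j$.
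\end{lemma}
\begin{proof}
Condition on the state at the start of round $j$. A query $e$ lowers the entropy of the posterior by $\sum_g\pi_g\,\mathrm{KL}(P_{e,g}\|Q_e)$ in expectation. By Jensen's inequality and \eqref{eq:v},
$$\mathrm{KL}(P_{e,g}\|Q_e)\ge-2\ln(1-\E v_g)\ge\Delta_g(e)/2.$$
So in the while-loop, each query lowers the entropy by at least $c(e)/(2K^{10}b_j)$ in expectation. Entropy lies in $[0,\ln m]$, so the loop has expected cost at most $2K^{10}b_j\ln m$. The attempt costs at most $K^9b_j$. If the policy stops in this round, its conditional expected loss is at most $Kb_j$. These three terms sum to at most $K^{11}b_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take any policy, and let $V_g$ be its risk when $h^*=g$. Then $\opt(\pi)\le\sum_g\pi_gV_g$ for every $\pi$. Also $\E[\pi^{(j)}_g\one_{\text{round $j$ starts}}]\le\pi^0_g$. Hence $\E[\opt(\pi^{(j)})\one_{\text{round $j$ starts}}]\le\opt$, and so $b_jo_j\le20\,\opt$.

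Lemma~\ref{lem:main} gives $a_{j+1}\le(1-\gamma)a_j+\gamma o_j$. Multiplying by $b_{j+1}=(1+\gamma/2)b_j$,
$$b_{j+1}a_{j+1}\le(1-\gamma/2)\,b_ja_j+40\gamma\,\opt.$$
Sum over $j<J$, using $b_0a_0=1$ and $a_J=0$. Since $\opt\ge1$, we get
$$\sum_jb_ja_j\le2/\gamma+80J\cdot\opt\le K\cdot\opt.$$
By Lemma~\ref{lem:upper}, the risk is at most $K^{12}\opt\le N^\epsilon\opt$.
\end{proof}

\section{\bsd Hardness of Approximation}
This section proves Theorem~\ref{thm:hard}. We use two known results. First, the randomized Exponential Time Hypothesis implies the following~\cite{CHKX06}: for every $a'$ and all sufficiently large fixed $\kappa$, no bounded-error algorithm decides $\kappa$-Clique on $n$ vertices in time $O(n^{a'})$. The second is Lin's reduction.

\begin{theorem}[\cite{Lin18}]\label{thm:lin}
Let $\kappa\equiv5\pmod6$ and $u=\binom\kappa2$, and let $n$ be sufficiently large in terms of $\kappa$. Given an $n$-vertex graph $G$, one can construct a bipartite graph with sides $E$ and $D$, in time polynomial in $n$ with degree independent of $\kappa$, such that:
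\begin{itemize}
\item if $G$ has a $\kappa$-clique, then some $u$ distinct vertices of $E$ have at least $n^{6/(\kappa+1)}$ common neighbors;
\item otherwise, any $u$ distinct vertices of $E$ have at most $(\kappa+1)!$ common neighbors.
\end{itemize}
\end{theorem}

\paragraph{The instance.} Fix $\kappa$ and let $n$ be large. Add isolated vertices so that $M:=|D|\ge n$. Give each vertex of $E$ an independent uniform color in $\{1,\dots,u\}$. The queries are the vertices of $E$, each of cost $1$. The decisions are the vertices of $D$, and the responses are $D\cup\{\bot\}$. The hypotheses are $h_0$ and all pairs $(i,d)$ of a color and a decision. So $m=uM+1$, and the prior is uniform.

Under $h_0$, query $e$ returns each neighbor of $e$ with probability $1/M$, and returns $\bot$ otherwise. Under $(i,d)$ the responses are the same, except that queries of color $i$ return $\bot$ in place of $d$. Decision $d$ has loss $L=mM$ under $(1,d),\dots,(u,d)$, and loss $0$ under all other hypotheses. Thus $n\le N\le n^{O(1)}$, with an exponent independent of $\kappa$.

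Say that $d$ is {\em cleared} once queries of all $u$ colors have returned $d$. Let
$$T=\left\lfloor\frac{M}{(\kappa+1)!\,(\ln N)^u}\right\rfloor.$$
For a policy, let $\phi$ be the probability under $h_0$ that it clears some decision within its first $T$ queries.

\begin{lemma}\label{lem:risk}
Every policy has risk at least $(1-\phi)T/2$.
\end{lemma}
\begin{proof}
Follow the policy until it stops or has made $T$ queries, and consider a transcript that clears no decision. Under each hypothesis that it does not refute, the transcript is at least as likely as under $h_0$. It refutes at most $T\le m/2$ hypotheses. So if it has $T$ queries, it contributes at least $T/2$ times its $h_0$-probability to the risk. If it stops earlier with decision $d$, then some $(i,d)$ is not refuted. It then contributes at least $L/m\ge T$ times its $h_0$-probability.
\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has no $\kappa$-clique, then $\phi\le1/10$ for every coloring and every policy.
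\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:sparse} with $Q_e=P_{e,h_0}$ and $n_e=M/(\kappa+1)!$. Let $\cM$ consist of the sets $\{(e_1,d),\dots,(e_u,d)\}$ in which the $e_i$ have distinct colors and are all adjacent to $d$. Each term in a count is at most $1/(\kappa+1)!$. If $A\ne\emptyset$ there is at most one nonzero term, since $A$ determines $d$. If $A=\emptyset$ there are at most $(\kappa+1)!$, by Theorem~\ref{thm:lin}. So all counts are at most $1$. With $\beta=(\ln N)^{-u}$, we get $\phi\le(u+2)^{u-1}/\ln N+8u^2/N^2\le1/10$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:yes}
There is $\epsilon_\kappa>0$ such that the following holds. If $G$ has a $\kappa$-clique, then $\opt\le TN^{-\epsilon_\kappa}$ with probability at least $\exp(-u)$ over the coloring.
\end{lemma}
\begin{proof}
Take $u$ vertices with $\Gamma+1\ge n^{6/(\kappa+1)}$ common neighbors. They have distinct colors with probability $u!/u^u\ge\exp(-u)$. In that case, make each of these queries $t=\lceil2M\Gamma^{-1/u}\rceil\le M$ times.

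Under any hypothesis, at least $\Gamma$ common neighbors are returned with probability $1/M$ by each of these queries. Such a neighbor appears in a given batch with probability at least $t/(2M)$. So it is cleared with probability at least $1/\Gamma$. The appearances of two neighbors in a batch are negatively correlated, because $(1-2/M)^t\le(1-1/M)^{2t}$, and the batches are independent. Hence the number $Y$ of these neighbors that are cleared has $\E Y\ge1$ and $\mathrm{Var}\,Y\le\E Y$. This gives $\Pr[Y>0]\ge\frac12$.

Repeat until some decision is cleared, and then take it. The loss is zero, so $\opt\le2ut\le6uM\Gamma^{-1/u}$. The lemma follows because $\Gamma^{1/u}$ is at least a fixed positive power of $N$, while $M/T$ is polylogarithmic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For a policy with running time of degree $a$, constructing the instance and simulating $T$ queries under $h_0$ takes time $O(n^{a'})$, where $a'$ does not depend on $\kappa$. Choose $\kappa\equiv5\pmod6$ so that $\kappa$-Clique has no bounded-error $O(n^{a'})$-time algorithm. Let $\epsilon=\epsilon_\kappa/2$, and suppose that the policy has ratio $O(N^\epsilon)$.

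If $G$ has a $\kappa$-clique and $n$ is large, then by Lemma~\ref{lem:yes} the policy has risk at most $T/10$ with probability at least $\exp(-u)$ over the coloring. In that case $\phi\ge4/5$ by Lemma~\ref{lem:risk}. If $G$ has no $\kappa$-clique, then $\phi\le1/10$ always, by Lemma~\ref{lem:no}. So we try $O(\exp(u))$ colorings, simulate the policy $O(u)$ times on each, and accept if for some coloring most simulations clear a decision. This decides $\kappa$-Clique with bounded error in time $O(n^{a'})$, a contradiction.
\end{proof}

\end{document}
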